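\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{restated}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[The projectivized tangent bundle of a cubic surface]{The Cox ring of the projectivized tangent bundle of a cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the projectivized tangent bundle of every smooth cubic
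surface is a Mori dream space. Its effective cone is spanned by 54
divisors, two for each line on the surface, and its Cox ring is the
normalization of the ring generated by their equations.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety with free, finitely generated Picard group
is a Mori dream space, in the sense of Hu and Keel \cite{HK}, when its
Cox ring is finitely generated. For a projective bundle this ring
collects the sections of all symmetric powers of a vector bundle,
twisted by all line bundles on the base. It is difficult to control
even when the base is well understood. The most natural case is the
bundle $\PP(T_X)$ of tangent directions of a variety $X$, whose Cox
ring is the ring of all twisted symmetric differentials:
\[
\Cox(\PP(T_X))=\bigoplus_{n\geq 0,\ A\in\Pic(X)} H^0(X,\Sym^n\Omega_X(A)).
\]

Finite generation for projective bundles has mainly been studied over
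toric varieties. Hausen and S\"u\ss\ \cite{HS} and Gonz\'alez
\cite{Gon} proved it for toric vector bundles of rank two, so
$\PP(T_X)$ is a Mori dream space when $X$ is a toric surface. In higher
rank it can fail \cite{GHPS}. The toric results cover the del Pezzo
surfaces of degree at least six.

For del Pezzo surfaces of lower degree, attention has centered on one
ray of the grading, which gives the algebra
$\bigoplus_n H^0(X,\Sym^nT_X)$. H\"oring, Liu, and Shao \cite{HLS}
showed that $T_X$ is big exactly in degree at least five, and
pseudo-effective exactly in degree at least four; see also Mallory
\cite{Mal}. The algebra is computed for degree four in
\cite{DL,BEHLV}, and for cubic surfaces it is trivial by a theorem of
Bogomolov and De Oliveira \cite{BD}. This ray is the anticanonical ray
of $\PP(T_X)$. For a cubic surface, then, $\PP(T_X)$ has no nontrivial
torus action and is not of Fano type, so neither the toric methods nor
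\cite{BCHM} apply. In this paper we treat the whole grading, and show
that the Cox ring is nevertheless finitely generated.

Let $S\subset\PP^3$ be a smooth complex cubic surface with hyperplane
class $H$, and let $Y=\PP(T_S)$. We write $\Pic(Y)=\Z\xi\oplus\Pic(S)$,
where the sections of $n\xi+A$ are those of $\Sym^n\Omega_S(A)$. Each
of the $27$ lines $\ell\subset S$ gives two elements of $\Cox(Y)$. The
first is its equation $s_\ell\in H^0(S,\mathcal O(\ell))$. The second
comes from the pencil of conics of class $F_\ell=H-\ell$: for a basis
$u_0,u_1$ of this pencil we set
\[
x_\ell=u_0\,du_1-u_1\,du_0\in H^0(S,\Omega_S(2F_\ell)).
\]
Both are unique up to a scalar. Our main result is the following.

\begin{theorem}\label{t:main}
Let $S$ be a smooth cubic surface over $\C$, and let $Y=\PP(T_S)$.
\begin{enumerate}
\item The effective cone of $Y$ is spanned by the $27$ classes $\ell$
and the $27$ classes $\xi+2F_\ell$.
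\item The Cox ring of $Y$ is the normalization of its subring
$B=\C[s_\ell,x_\ell:\ell\subset S]$.
\end{enumerate}
In particular $\Cox(Y)$ is finitely generated, and $Y$ is a Mori dream
space.
\end{theorem}

No generality is assumed on $S$; Eckardt points are allowed. The
divisors of the $x_\ell$ are the ones used in \cite{HLS} to study the
anticanonical ray. The proof rests on the classical map that sends a
tangent line of $S$ to its third point of intersection with $S$. We
show that the $x_\ell$ are Cox coordinates of the third point, just as
the $s_\ell$ are Cox coordinates of the point of tangency. This reduces
the study of valuations on $B$ to the combinatorics of the $27$ lines.

Since the tangent bundle of a surface has rank two, the theorem also
controls all other tensor bundles.

\begin{corollary}\label{c:bundles}
Let $X$ be a smooth complex del Pezzo surface of degree at least three.
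Let $E$ be a vector bundle of rank at least two that is a direct sum of
bundles of the form $\Sym^nT_X(A)$. Then $\PP(E)$ is a Mori dream space.
\end{corollary}

The normalization in Theorem~\ref{t:main} cannot be omitted, and we do
not find a minimal set of generators for it. The description of the
effective cone fails for del Pezzo surfaces of degree one and two,
where we leave finite generation open. See Remarks~\ref{r:lowdegree}
and~\ref{r:flex}.

The paper is organized as follows. Section~\ref{s:divisors} introduces
the third point map and computes the effective cone.
Section~\ref{s:valuations} gives a valuative test for a subring to have
the Cox ring as its normalization, and describes the valuations of $B$.
We prove Theorem~\ref{t:main} and Corollary~\ref{c:bundles} in
Section~\ref{s:main}. Section~\ref{s:models} draws some consequences
for the birational geometry of $Y$.

\section{Divisors on $Y$}\label{s:divisors}

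In this section we describe the $54$ divisors and show that they span
the effective cone. The main tool for the later sections is
Lemma~\ref{l:third}.

We say that two lines of $S$ \emph{meet} if they are distinct and
intersect. We use the following standard facts; see
\cite[Chapters 8 and 9]{Dol}.
\begin{itemize}
\item The lines generate the unimodular lattice $\Pic(S)\cong\Z^7$, and
at most three pass through any point. The $16$ lines disjoint from
$\ell$ span $\ell^\perp$.
\item The pencil $|F_\ell|$ defines a conic bundle $S\to\PP^1$ with
five singular fibers, whose components are the ten lines meeting
$\ell$. Any two lines that meet form a singular fiber of one of these
conic bundles.
\item For disjoint lines $m,m'$ the two conic bundles define a
birational morphism $S\to\PP^1\times\PP^1$. It contracts exactly the
five lines meeting both $m$ and $m'$, and these are pairwise disjoint.
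\end{itemize}
A \emph{plane model} is a birational morphism $S\to\PP^2$. It gives a
basis $h,e_1,\dots,e_6$ of $\Pic(S)$, in which the lines are the $e_i$,
the $h-e_i-e_j$, and the $e_i'=2h-\sum_{j\neq i}e_j$. Every ordered
pair of disjoint lines is $(e_6,e_6')$ in some plane model. By Batyrev
and Popov \cite{BP} the $s_\ell$ generate $\Cox(S)$.

A point of $Y$ is a point of $S$ together with a tangent line there.
We write $p\colon Y\to S$ and $\Lambda\colon Y\to G(2,4)$ for the two
projections. Let $D_\ell\subset Y$ be the divisor of $x_\ell$. As a
form on $S$, the section $x_\ell$ vanishes only at the nodes of the
five singular conics, so $D_\ell$ is a prime divisor. It is the closure
of the set of tangent directions to the smooth conics in $|F_\ell|$.

The Pl\"ucker coordinates pull back under $\Lambda$ to the sections
$z_i\,dz_j-z_j\,dz_i$ of $\xi+2H$, where the $z_i$ are coordinates on
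$\PP^3$. The line $\ell$ is cut out by the linear forms $s_\ell u_0$
and $s_\ell u_1$, so
\begin{equation}\label{e:plucker}
s_\ell^2x_\ell=\langle\Lambda,\ell\rangle .
\end{equation}
Here $\langle\,\cdot\,,\ell\rangle$ is a suitably scaled linear form in
the Pl\"ucker coordinates that vanishes on the lines intersecting
$\ell$.

Let $\tilde\ell\subset Y$ be the curve of tangent directions to $\ell$.
Away from these $27$ curves the tangent line is not contained in $S$,
and the equation $\Lambda\cdot S=2p+q$ defines a morphism $q$ to $S$.
We call $q$ the \emph{third point map}. It sends a general fiber of $p$
to the corresponding tangent plane section of $S$, so it is dominant.

\begin{lemma}\label{l:third}
The $x_\ell$ can be rescaled so that the following holds. If
$\sum i_\ell\ell=0$ in $\Pic(S)$, and $u=\prod s_\ell^{i_\ell}\in\C(S)$,
then
\[
\prod x_\ell^{i_\ell}=u\circ q .
\]
\end{lemma}

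\begin{proof}
The variety of pairs consisting of a point of $S$ and a line of $\PP^3$
through it maps to $G(2,4)$ with degree three. This map is finite and
flat away from $27$ points of $G(2,4)$. The preimage of $\ell$ maps
birationally onto the divisor of $\langle\,\cdot\,,\ell\rangle$. Since
$\sum i_\ell=0$, the norm of $u$ and the rational function
$\prod\langle\,\cdot\,,\ell\rangle^{i_\ell}$ have the same divisor, and
so agree up to a nonzero constant.

By \eqref{e:plucker} a general tangent line is disjoint from all $27$
lines. Evaluating at such a line gives
\[
(u\circ p)^2(u\circ q)=\chi(i)\prod(s_\ell^2x_\ell)^{i_\ell}
\]
with $\chi(i)\in\C^*$. Thus $u\circ q=\chi(i)\prod x_\ell^{i_\ell}$.
The function $\chi$ is a character of the lattice of relations among
the lines. We extend it to $\Z^{27}$ and absorb it into the $x_\ell$.
\end{proof}

We fix this scaling from now on. In particular the $x_\ell$ satisfy all
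the relations that hold among the $s_\ell$ in $\Cox(S)$. The fibers of
$q$ give the main inequality for the effective cone.

\begin{lemma}\label{l:inequality}
If $n\xi+A$ is effective, then $A\cdot H\geq4n$.
\end{lemma}

\begin{proof}
Choose $y\in Y$ outside a given effective divisor of this class and
outside the $54$ divisors. By \eqref{e:plucker} the point $q(y)$ lies
on no line of $S$. At every point in the closure of the fiber of $q$
through $y$, the tangent line contains $q(y)$. This closure therefore
avoids the curves $\tilde\ell$, so the fiber is complete. Let $C$ be an
irreducible complete curve through $y$ in the fiber.

At a general point of $D_\ell$ the tangent line intersects $\ell$, but
not at the point of tangency. Thus $q$ maps $D_\ell$ into $\ell$
wherever it is defined, and $C$ is disjoint from $D_\ell$. This gives
$(\xi+2H-2\ell)\cdot C=0$ for all $\ell$. Hence $p_*C$ has the same
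degree $t$ on every line, so $p_*C=tH$ and $\xi\cdot C=-4t$. We have
$t>0$, since $C$ is effective and not numerically trivial. The choice
of $y$ now gives $0\leq(n\xi+A)\cdot C=t(A\cdot H-4n)$.
\end{proof}

The remaining inequalities come from blowing down. If
$\phi\colon S\to X$ is a birational morphism to a smooth surface, a
section of $\Sym^n\Omega_S(A)$ gives a section of
$\Sym^n\Omega_X(\phi_*A)$ away from finitely many points, and hence on
all of $X$. Symmetric differentials can also be pulled back. In
particular, for $A'\in\Pic(X)$ we have
\begin{equation}\label{e:blowdown}
H^0(S,\Sym^n\Omega_S(\phi^*A'))=H^0(X,\Sym^n\Omega_X(A')).
\end{equation}

\begin{proposition}\label{p:effective}
The effective cone of $Y$ is spanned by the classes $\ell$ and
$\xi+2F_\ell$.
\end{proposition}

\begin{proof}
A linear function that is nonnegative on these $54$ classes has the
form $n\xi+A\mapsto A\cdot N-2n\gamma$, where $N$ is a nef real class
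on $S$ and $\gamma\leq F_\ell\cdot N$ for all $\ell$. Let $n\xi+A$ be
effective, so that $n\geq0$. It is enough to find, for each nef $N$, a
conic class $F$ with $(A-2nF)\cdot N\geq0$.

Choose a plane model that minimizes $N\cdot h$, and write
$N=t_0h-\sum t_ie_i$ with $t_1\geq\dots\geq t_6\geq t_7=0$. Minimality
under the quadratic transformation at the first three points gives
$t_0\geq t_1+t_2+t_3$. With $N_k=3h-e_1-\dots-e_k$ we have
\begin{multline*}
N=(t_0-t_1-t_2-t_3)h+(t_1-t_2)(h-e_1)\\
+(t_2-t_3)(2h-e_1-e_2)+\sum_{k=3}^6(t_k-t_{k+1})N_k .
\end{multline*}
We take $F=h-e_1$ and check each summand.

The variety $\PP(T_{\PP^2})$ is covered by the lifts of lines, on which
$n\xi+jh$ has degree $j-2n$. Pushing forward to $\PP^2$ thus gives
$A\cdot h\geq2n$. On $\PP^1\times\PP^1$ we have
$\Sym^n\Omega=\bigoplus_{j=0}^n\mathcal O(-2j,-2(n-j))$. Pushing forward
by the pencils $h-e_1$ and $h-e_2$ thus gives $A\cdot(h-e_1)\geq0$ and
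$A\cdot(2h-e_1-e_2)\geq2n$. Finally, let $\phi$ contract
$e_{k+1},\dots,e_6$. The class $n\xi+\phi^*\phi_*A$ is effective, so
Lemma~\ref{l:inequality} gives $A\cdot N_k=\phi^*\phi_*A\cdot H\geq4n$.
These are the required inequalities, since $F$ has degrees $1,0,1,2$ on
$h$, $h-e_1$, $2h-e_1-e_2$, $N_k$.
\end{proof}

\begin{remark}\label{r:lowdegree}
Lines and conic bundles do not suffice in lower degree. A del Pezzo
surface $X$ of degree two is a double plane branched along a smooth
quartic. The dual curve of the quartic defines a section of
$\Sym^{12}\Omega_{\PP^2}(24)$. In local coordinates $w_1,w_2$ in which
the quartic is $w_2=0$, the coefficient of $dw_1^{12}$ is divisible by
$w_2$. The pullback to $X$ therefore vanishes along the ramification
curve, which has class $-2K_X$. This makes $12\xi-22K_X$ effective. The
function $n\xi+A\mapsto-K_X\cdot A-4n$ is negative on this class, but
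is nonnegative on the classes coming from lines and conic bundles.
Pulling back gives the same conclusion in degree one.
\end{remark}

\section{Valuations on Cox rings}\label{s:valuations}

In this section we explain how to recognize a Cox ring as the
normalization of a subring, and then set up the method for $Y$. The
principle that a candidate for a Cox ring can be tested in codimension
one is well known; see \cite{ADHL,HKL}. All valuations are discrete and
trivial on $\C$.

Let $X$ be a smooth projective variety with free, finitely generated
Picard group. Its Cox ring is a normal domain \cite[Chapter 1]{ADHL}.
The fraction field $K$ contains $\C(X)$, and has transcendence degree
$\dim X+\operatorname{rank}\Pic(X)$.

\begin{lemma}\label{l:criterion}
Let $R\subset\Cox(X)$ be a finitely generated subalgebra with fraction
field $K$. For a valuation $v$ of $K$ that is nonnegative on $R$, let
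$\tau(v)$ be the transcendence degree of the image of $R$ in the
residue field. Suppose that every such $v$ with $\tau(v)=\dim R-1$ is
nonnegative on $\Cox(X)$. Then $\Cox(X)$ is the normalization of $R$.
\end{lemma}

\begin{proof}
The normalization $\overline R$ lies in $\Cox(X)$, and is the
intersection of its localizations at primes of height one. Since
$\overline R$ is finite over $R$, the valuation of each such prime has
$\tau(v)=\dim R-1$. Each of these localizations therefore contains
$\Cox(X)$.
\end{proof}

A valuation $v$ of $K$ restricts to $\C(X)$, and so has a center on
$X$. The restriction may be trivial, in which case the center is $X$.
For a nonzero homogeneous $f\in\Cox(X)$, let $\ord_v(f)\geq0$ be the
value of $v$ on a local equation for the divisor of $f$ at the generic
point of the center. If $f$ and $f'$ have the same degree, then
$v(f/f')=\ord_v(f)-\ord_v(f')$. Both $v$ and $\ord_v$ are additive on
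products, and the effective classes generate $\Pic(X)$. There is thus a
homomorphism $\lambda\colon\Pic(X)\to\Z$ with
\begin{equation}\label{e:lambda}
v(f)=\ord_v(f)+\lambda(\deg f).
\end{equation}
The next lemma will be used to bound $\tau(v)$.

\begin{lemma}\label{l:residues}
Let $v$ be a valuation of $\C(X)$ whose center has dimension $\delta$.
Let $U\subset\C(X)^*$ be a subgroup on which $v$ vanishes. Suppose that
at most $k$ prime divisors containing the center occur as zeros or
poles of elements of $U$. Then the residues of $U$ generate a field of
transcendence degree at most $\delta+\max(k-1,0)$.
\end{lemma}

\begin{proof}
Let $t_j$ be local equations for these prime divisors. Each element of
$U$ is a unit of the local ring at the center times a monomial
$\prod t_j^{i_j}$ with $\sum i_jv(t_j)=0$. The residues of units lie in
the function field of the center. Since every $v(t_j)$ is positive, the
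monomials form a group of rank at most $\max(k-1,0)$.
\end{proof}

We now return to $Y$, for which $K$ has transcendence degree $11$. The
fraction field of $B$ contains that of $\Cox(S)$, and contains
homogeneous elements of every degree in $\Pic(Y)$. For disjoint lines
$m,m'$ the ratio $x_m/x_{m'}$, multiplied by a Laurent monomial in the
$s_\ell$ to have degree zero, is a coordinate on the generic fiber of
$p$. Hence $B$ has fraction field $K$.

For the rest of this section fix a valuation $v$ of $K$ that is
nonnegative on $B$. Through the generic point of $Y$, the maps $p,q$,
and $\Lambda$ give two points of $S$ and a line over $K$. Let
$p_0,q_0$, and $\Lambda_0$ be their specializations over the residue
field. Both points lie on $\Lambda_0$. Either $\Lambda_0$ is one of the
$27$ lines, or $\Lambda_0\cap S=\{p_0,q_0\}$. Set
\[
a_\ell=\ord_v(s_\ell),\qquad d_\ell=\ord_v(x_\ell),\qquad
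c=\lambda(\xi+2H),
\]
and let $b_\ell=v(t\circ q)$, where $t$ is a local equation for $\ell$
at $q_0$. Thus $a_\ell>0$ if and only if $p_0\in\ell$, and $b_\ell>0$
if and only if $q_0\in\ell$. By \eqref{e:plucker} we have
$2a_\ell+d_\ell>0$ if and only if $\Lambda_0$ intersects $\ell$, and
\begin{equation}\label{e:c}
2v(s_\ell)+v(x_\ell)=c+2a_\ell+d_\ell .
\end{equation}
Some line of $S$ is disjoint from $\Lambda_0$, so $c\geq0$.

Define $\alpha\in\Pic(S)$ by $\alpha\cdot A=2\lambda(A)$ for all
$A\in\Pic(S)$. By Lemma~\ref{l:third} the function
$\ell\mapsto v(x_\ell)-b_\ell$ respects all linear relations among the
lines, so it is given by intersection with a class $\beta\in\Pic(S)$.
We then have
\begin{equation}\label{e:alphabeta}
2v(s_\ell)=\alpha\cdot\ell+2a_\ell,\qquad
v(x_\ell)=\beta\cdot\ell+b_\ell .
\end{equation}
The three lemmas below describe these two classes.

\begin{lemma}\label{l:almostnef}
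Let $\gamma$ be $\alpha$ or $\beta$. If $\gamma\cdot\ell<0$, then
$\gamma\cdot m>0$ for every line $m$ meeting $\ell$. Moreover $\gamma$
is negative on at most one line.
\end{lemma}

\begin{proof}
We treat $\alpha$; for $\beta$ replace $p_0$ by $q_0$. By
\eqref{e:alphabeta} the class $\alpha$ is nonnegative on lines that
avoid $p_0$. If $m$ meets $\ell$, then $\ell+m$ is one of the five
singular fibers of a conic bundle. Some singular fiber avoids $p_0$, so
$\alpha\cdot(\ell+m)\geq0$. This proves the first claim. The second
follows because two negative lines would meet at $p_0$.
\end{proof}

\begin{lemma}\label{l:sum}
If $\Lambda_0$ is not a line of $S$, then $\alpha+\beta=cH$, and
$d_\ell=b_\ell$ for all $\ell$. If $\Lambda_0$ is a line $\ell_0$ of
$S$, then $\alpha+\beta=cH+g\ell_0$ with $0<g\leq a_{\ell_0}$.
\end{lemma}

\begin{proof}
Put $\eta=\alpha+\beta-cH$. Comparing \eqref{e:c} and
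\eqref{e:alphabeta} gives $\eta\cdot\ell=d_\ell-b_\ell$, which is zero
when $\ell$ is disjoint from $\Lambda_0$. Suppose that $\Lambda_0$ is
not a line of $S$. Each conic bundle has a singular fiber that avoids
$p_0$ and $q_0$, and hence avoids $\Lambda_0$. Thus
$\eta\cdot F_\ell=0$ for all $\ell$. The $F_\ell$ span
$\Pic(S)\otimes\mathbb Q$, so $\eta=0$.

Suppose now that $\Lambda_0=\ell_0$. Then $\eta$ is orthogonal to
$\ell_0^\perp$, so $\eta=g\ell_0$ for some $g$, and $d_m=b_m+g$ for all
$m$ meeting $\ell_0$. For such an $m$ the line $\ell_0$ lies in a fiber
of $|F_m|$. Thus $D_m$ contains $\tilde\ell_0$, which contains the
center of $v$, and so $d_m>0$. Choosing $m$ to avoid $q_0$ shows that
$g>0$.

For the upper bound choose disjoint lines $m,m'$ that meet $\ell_0$,
and trivialize $\Omega_S$, $F_m$, and $F_{m'}$ near $p_0$. The
coefficients of $x_m$ and $x_{m'}$ at $p$ form the rows of a
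$2\times2$ matrix $M$ over the valuation ring. Up to a unit, $\det M$
is the Jacobian of the morphism $S\to\PP^1\times\PP^1$ given by $m$ and
$m'$. The Jacobian vanishes simply along five disjoint lines, one of
which is $\ell_0$, so $v(\det M)=a_{\ell_0}$. Represent the direction
of $\Lambda$ by a vector $w$ over the valuation ring with a unit entry.
The entries of $Mw$ have values $d_m,d_{m'}\geq g$. The identity
$(\det M)w=\adj(M)Mw$ now gives $a_{\ell_0}\geq g$.
\end{proof}

\begin{lemma}\label{l:skew}
Let $\ell$ and $m$ be disjoint lines. If $\Lambda_0$ is not a line of
$S$, then $\alpha\cdot\ell+\beta\cdot m\geq0$. If $\Lambda_0=\ell_0$,
then
\[
\alpha\cdot\ell+\beta\cdot m\ \geq\
\begin{cases}
-g&\text{if }\ell_0=\ell,\\
0&\text{if $\ell_0$ meets $\ell$},\\
g&\text{if $\ell_0$ meets both $\ell$ and $m$}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Choose a plane model with $\ell=e_6$ and $m=e_6'$. For $1\leq i\leq5$
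we have $\ell-e_i=m-e_i'$, so
\[
\alpha\cdot\ell+\beta\cdot m
=\alpha\cdot e_i+\beta\cdot e_i'+(\alpha+\beta)\cdot(\ell-e_i).
\]
By Lemma~\ref{l:almostnef} the first two terms on the right are both
nonnegative for at least three values of $i$. By Lemma~\ref{l:sum} the
last term is zero if $\Lambda_0$ is not a line of $S$, and is
$g\,\ell_0\cdot(\ell-e_i)$ otherwise. The number
$\ell_0\cdot(\ell-e_i)$ is $-1$ if $\ell_0=\ell$, and is nonnegative if
$\ell_0$ meets $\ell$. If $\ell_0$ meets both $\ell$ and $m$, then
$\ell_0=h-e_j-e_6$ for some $j$, and the number is $1$ for all
$i\neq j$.
\end{proof}

\section{Finite generation}\label{s:main}

In this section we verify the hypothesis of Lemma~\ref{l:criterion} for
$B$. The point is that a valuation with $\alpha\neq0$ is centered in
codimension at least two on $\operatorname{Spec}B$.

\begin{restated}
Let $S$ be a smooth cubic surface over $\C$, and let $Y=\PP(T_S)$.
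\begin{enumerate}
\item The effective cone of $Y$ is spanned by the $27$ classes $\ell$
and the $27$ classes $\xi+2F_\ell$.
\item The Cox ring of $Y$ is the normalization of its subring
$B=\C[s_\ell,x_\ell:\ell\subset S]$.
\end{enumerate}
In particular $\Cox(Y)$ is finitely generated, and $Y$ is a Mori dream
space.
\end{restated}

\begin{proof}
The first part is Proposition~\ref{p:effective}. For the second, let
$v$ be a valuation of $K$ that is nonnegative on $B$, and use the
notation of Section~\ref{s:valuations}. If $\alpha=0$, then
$\lambda(n\xi+A)=nc$ is nonnegative on effective classes, so $v$ is
nonnegative on $\Cox(Y)$ by \eqref{e:lambda}. Since $\dim B=11$, it
remains by Lemma~\ref{l:criterion} to prove that $\alpha\neq0$ implies
$\tau(v)\leq9$. We assume from now on that $\alpha\neq0$.

Let $I=\{\ell:v(s_\ell)=0\}$ and $J=\{m:v(x_m)=0\}$. Call the
generators $s_\ell$ with $\ell\in I$ and $x_m$ with $m\in J$
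\emph{active}. Their residues generate the image of $B$ in the residue
field. Let $r\leq8$ be the rank of the subgroup of $\Pic(Y)$ spanned by
their degrees. Let $U\subset\C(Y)^*$ be the group of Laurent monomials
of degree zero in the active generators, and let $\mu$ be the
transcendence degree of the field generated by the residues of $U$.
Choose $r$ active generators with independent degrees. Every active
generator has a positive power that is a Laurent monomial in these
times an element of $U$. Therefore
\[
\tau(v)\leq r+\mu .
\]
We will show that either $\mu\leq1$, or else $r\leq7$ and $\mu\leq2$.

Two observations are used throughout. By \eqref{e:alphabeta},
\begin{equation}\label{e:active}
\alpha\cdot\ell=-2a_\ell\leq0\quad\text{for }\ell\in I,\qquad
\beta\cdot m=-b_m\leq0\quad\text{for }m\in J .
\end{equation}
By \eqref{e:c}, no line that intersects $\Lambda_0$ belongs to both $I$
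and $J$. There are four cases.

\begin{description}
\item[(1)] \emph{Some line $\ell\in I$ contains $p_0$.}

Here $\alpha\cdot\ell<0$, so by Lemma~\ref{l:almostnef} and
\eqref{e:active} the other lines in $I$ are disjoint from $\ell$. We
claim that every $m\in J$ meets $\ell$. We have $m\neq\ell$, as $\ell$
intersects $\Lambda_0$. Suppose that $m$ is disjoint from $\ell$. Then
\[
\alpha\cdot\ell+\beta\cdot m\leq-2a_\ell<0 .
\]
Since $p_0\in\ell\cap\Lambda_0$, Lemma~\ref{l:skew} forces
$\Lambda_0=\ell$ and $g\geq2a_\ell$. This contradicts
Lemma~\ref{l:sum}, and proves the claim.

The function $n\xi+A\mapsto A\cdot\ell$ thus vanishes on the degree of
every active generator except $s_\ell$, so $s_\ell$ does not occur in
any element of $U$. Let $S\to X$ contract $\ell$ to a point $o$. The
other active generators are pulled back from $X$, and we regard $U$ as
a group of rational functions on $\PP(T_X)$. The center of $v$ on
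$\PP(T_X)$ lies in the fiber over $o$, which we identify with $\ell$.

The active $s_k$ with $k\neq\ell$ do not vanish at $o$. For $m\in J$,
let $m^*$ be the third line of $S$ in the plane spanned by $\ell$ and
$m$. The fiber of $|F_m|$ on $X$ through $o$ is the image of $m^*$,
which is smooth. Thus $x_m$ vanishes at just one point of the fiber of
$\PP(T_X)$ over $o$, namely $\ell\cap m^*$. At most two of the lines
$m^*$ pass through any point of $\ell$. Lemma~\ref{l:residues}
therefore applies with $(\delta,k)=(1,0)$ or $(0,2)$, and gives
$\mu\leq1$.

\item[(2)] \emph{No line in $I$ contains $p_0$, and $\Lambda_0$ is a
line $\ell_0$ of $S$.}

The center of $v$ on $Y$ lies in the curve $\tilde\ell_0$. The only
active generators that can vanish on it are the $x_m$ for which $m$
intersects $\ell_0$. If there is at most one of these, then $\mu\leq1$
by Lemma~\ref{l:residues}.

Suppose instead that two lines $m,m'\in J$ intersect $\ell_0$. Then
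$\ell_0\notin J$. Indeed, otherwise $q_0\in\ell_0$ would give
$\beta\cdot\ell_0<0$, and Lemma~\ref{l:almostnef} would exclude from
$J$ all lines meeting $\ell_0$. We also have $\ell_0\notin I$, since
$p_0\in\ell_0$. Suppose that some $\ell\in I$ meets $\ell_0$. Then
$\ell\notin J$, and only one line meets both $\ell$ and $\ell_0$, so
$\ell$ is disjoint from one of $m,m'$, say $m$. Lemma~\ref{l:skew}
gives $\alpha\cdot\ell+\beta\cdot m\geq g>0$, contrary to
\eqref{e:active}. Thus all lines in $I$ are disjoint from $\ell_0$.

Let $u=\prod_{\ell\in I}s_\ell^{i_\ell}\prod_{m\in J}x_m^{j_m}\in U$.
Having degree zero means that $\sum j_m=0$ and
$\sum i_\ell\ell=2\sum j_mm$, and these imply $\sum i_\ell=0$. By
\eqref{e:plucker},
\[
u^2=\prod_{\ell\in I}\langle\Lambda,\ell\rangle^{i_\ell}\cdot
\Big(\prod_{\ell\in I}x_\ell^{-i_\ell}\prod_{m\in J}x_m^{2j_m}\Big).
\]
The first factor has value zero, and its residue is the constant
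$\prod\langle\ell_0,\ell\rangle^{i_\ell}\in\C^*$. By
Lemma~\ref{l:third} the second factor is the pullback by $q$ of a
rational function on $S$ with divisor supported on the lines in
$I\cup J$. Restrict $v$ to $\C(S)$ using $q$. The center is $\ell_0$,
which is not in $I\cup J$, or a point of $\ell_0$, which lies on at
most two other lines. Lemma~\ref{l:residues} on $S$, with
$(\delta,k)=(1,0)$ or $(0,2)$, gives $\mu\leq1$.

\item[(3)] \emph{No line in $I$ contains $p_0$, the line $\Lambda_0$ is
not in $S$, and some $m\in J$ contains $q_0$.}

Here $\beta\cdot m<0$, so the other lines in $J$ are disjoint from $m$.
We have $m\notin I$, and by Lemma~\ref{l:skew} and \eqref{e:active} no
line in $I$ is disjoint from $m$. Thus every line in $I$ meets $m$.

Let $C\subset D_m$ be the curve of tangent directions to a general
conic in $|F_m|$, so that $(n\xi+A)\cdot C=A\cdot F_m-2n$. This is $-2$
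on $D_m$. It is zero on $\ell$ when $\ell$ meets $m$, and zero on
$D_{m'}$ when $m'$ is disjoint from $m$. Hence $x_m$ does not occur in
any element of $U$. Moreover the other active generators have no zeros
on $C$, so the elements of $U$ are constant on $C$.

By Lemma~\ref{l:sum} we have $d_k=b_k$ for all lines $k$. The center of
$v$ on $Y$ therefore lies in $D_m$, and in the divisor of no other
active generator. If the center has dimension at most one, then
$\mu\leq1$ by Lemma~\ref{l:residues}. Otherwise the center is the
surface $D_m$. The residues of $U$ are then functions on $D_m$ that are
constant on the curves $C$. These curves sweep out a dense subset of
$D_m$, so again $\mu\leq1$.

\item[(4)] \emph{No line in $I$ contains $p_0$, the line $\Lambda_0$ is
not in $S$, and no line in $J$ contains $q_0$.}

By Lemma~\ref{l:sum} every active generator has $\ord_v=0$, so
$\lambda$ vanishes on its degree by \eqref{e:lambda}. Since
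$\alpha\neq0$ we have $\lambda\neq0$, and so $r\leq7$. If $v$ is
nontrivial on $\C(Y)$, then the residue field of its restriction has
transcendence degree at most two, and $\mu\leq2$.

If $v$ is trivial on $\C(Y)$, then $\ord_v$ is identically zero, so
$\lambda$ is nonnegative on the degrees of all $54$ generators. By
Proposition~\ref{p:effective} it is then positive on every big class.
Write a finite set of generators of $U$ over a common monomial
denominator. This expresses them as ratios of sections of one class on
which $\lambda$ vanishes. That class is not big, so $\mu\leq2$.
\end{description}

In every case $\tau(v)\leq9$, which proves the second part. The
normalization of $B$ is a finite $B$-module, so $\Cox(Y)$ is finitely
generated.
\end{proof}

\begin{remark}\label{r:flex}
The ring $B$ is not normal. The second fundamental form of $S$ is a
nonzero section of $\Sym^2\Omega_S(3H)$. A monomial in $B$ of this
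degree would have the form $x_\ell x_ms_k$ with $k=2\ell+2m-H$. This
class has self-intersection $4(\ell+m)^2-5\leq-5$, so it is not the
class of a line.
\end{remark}

The passage to other bundles uses the standard transfer principle of
invariant theory \cite{Gro}.

\begin{proof}[Proof of Corollary~\ref{c:bundles}]
Blowing up general points of $X$ gives a smooth cubic surface $S$. By
\eqref{e:blowdown}, $\Cox(\PP(T_X))$ is the part of $\Cox(Y)$ with
degrees in a subgroup of $\Pic(Y)$. It is thus the invariant ring of a
diagonalizable group acting on $\Cox(Y)$, and is finitely generated.

Let $\mathcal T\to X$ be the universal torsor. The sections of the
pullback of a vector bundle $\mathcal F$ to $\mathcal T$ are
$\bigoplus_AH^0(X,\mathcal F(A))$, and line bundles become trivial on
$\mathcal T$. The pullback of $\Omega_X$ is therefore associated to an
$\SL_2$-torsor over $\mathcal T$. Let $\mathcal A$ be the ring of
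functions on this $\SL_2$-torsor. The pullback of $E^\vee$ is
associated to a representation $W$ of $\SL_2$, and
\[
\Cox(\PP(E))=(\mathcal A\otimes\Sym W)^{\SL_2}.
\]
When $E=T_X$ the representation $W$ is the standard one, and the right
side is the ring of invariants in $\mathcal A$ of a maximal unipotent
subgroup. We have just shown that this ring has a finite set of
generators. Their $\SL_2$-translates span a finite-dimensional space.
The subalgebra it generates is $\SL_2$-stable and contains every
highest weight vector, so it equals $\mathcal A$. Thus $\mathcal A$ is
finitely generated, and by Hilbert's theorem so is $\Cox(\PP(E))$ for
every $E$ in the statement.
\end{proof}

\section{Birational models of $Y$}\label{s:models}

Although $B$ is smaller than $\Cox(Y)$, it is enough to determine the
stable base loci on $Y$. In this section we use this to describe the
movable cone, and to show that the third point map can be resolved
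without extracting any divisor. By a \emph{monomial} we mean a monomial
in the $54$ generators of $B$.

\begin{lemma}\label{l:baselocus}
The stable base locus of a class $D\in\Pic(Y)$ is the common zero set
of the monomials whose degree is a positive multiple of $D$. The same
holds on every small $\mathbb Q$-factorial modification of $Y$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:main} a section $f$ of $kD$ satisfies an equation
$f^j+f_1f^{j-1}+\dots+f_j=0$, where $f_i\in B$ is homogeneous of degree
$ikD$. Thus $f$ vanishes wherever all these monomials do. A small
modification has the same Cox ring, so the argument applies there too.
\end{proof}

\begin{proposition}\label{p:models}
The nef cone of $Y$ is spanned by $\xi+2H$ and the nef cone of $S$. The
movable cone is the intersection of the $54$ cones spanned by all but
one of the classes $\ell$ and $\xi+2F_\ell$. There is a small
$\mathbb Q$-factorial modification $Y^+$ of $Y$ on which the third
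point map is a morphism $Y^+\to S$.
\end{proposition}

\begin{proof}
The class $\xi+2H$ is pulled back from $G(2,4)$, so it is nef. The
class $n(\xi+2H)+A$ has degree $n$ on a fiber of $p$ and degree
$A\cdot\ell$ on $\tilde\ell$. If it is nef, then $n\geq0$ and $A$ is
nef. This proves the first claim.

By Lemma~\ref{l:baselocus}, the stable base locus of $D$ contains no
divisor exactly when each of the $54$ generators is absent from some
monomial whose degree is a positive multiple of $D$. This is the second
claim.

For the last claim let $D=3\xi+4H$. The function
$n\xi+A\mapsto A\cdot H-4n$ vanishes on $D$ and on the degrees of the
$x_\ell$, and is positive on the degrees of the $s_\ell$. The monomials
of degree $kD$ are therefore the $\prod x_\ell^{i_\ell}$ with
$\sum i_\ell\ell=kH$. For $k=1$ these correspond to the tritangent
planes, and have no common factor, so $D$ is movable. Since $Y$ is a
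Mori dream space, $D$ is semi-ample on some small
$\mathbb Q$-factorial modification $Y^+$ \cite{HK}.

By Lemma~\ref{l:third} the substitution $s_\ell\mapsto x_\ell$
identifies the homogeneous coordinate ring of $S$ with
$\bigoplus_kB_{kD}$, and the images of $z_0,\dots,z_3$ define the
map~$q$. Every monomial of degree $kD$ is thus a form of degree $k$ in
these four sections. By Lemma~\ref{l:baselocus} the four sections have
no common zero on $Y^+$, so $q$ is a morphism there.
\end{proof}

\end{document}
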